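\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\X}{\mathcal X}
\newcommand{\PP}{\mathsf P}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\EE}{\mathsf E}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\title{\bf Large deviation principle for stochastic partial differential equations driven by L\'evy space-time white noise}
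\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the small-noise large deviations of the stochastic heat equation with multiplicative L\'evy space-time white noise, in every dimension $d$. The answer differs from the Gaussian one in two ways. First, among regularly growing noise coefficients, the Freidlin--Wentzell rate function is correct exactly for those below an explicit threshold, which is $\log|u|$ for bounded jumps. At this threshold the solution can create point masses, at a price proportional to the Fujita exponent $1+2/d$. Above it the price is zero. Second, even for bounded coefficients the skeleton equation has no uniqueness, and all its solutions contribute, including those that violate the maximum principle and cannot be approximated using bounded controls. Both effects come from one construction, which grows a single Poisson atom into a macroscopic source.
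\end{abstract}

\section{Introduction}

Large deviation theory measures how quickly atypical events become unlikely when a source of randomness is weakened. We use the following formulation (see \cite{DZ}).

\begin{definition}
Let $\X$ be a Polish space and let $I:\X\to[0,\infty]$ be lower semicontinuous. Random elements $u_n$ of $\X$ satisfy the {\bf large deviation principle} (LDP) with rate function $I$ if, for all open sets $O$ and closed sets $B$,
\[
\liminf_{n\to\infty}\frac1n\log\PP(u_n\in O)\ge-\inf_OI,\qquad
\limsup_{n\to\infty}\frac1n\log\PP(u_n\in B)\le-\inf_BI .
\]
In the {\bf weak} LDP the second bound is required only for compact $B$. The rate function is {\bf good} if its level sets are compact.
\end{definition}

For the heat equation with multiplicative Gaussian space-time white noise, the small-noise LDP is due to Sowers \cite{Sow}; see also \cite{CM}. Infinite-dimensional equations with jumps were treated in \cite{RZ,SZ,BCD}, and later for many nonlinear models \cite{YZZ,BPZ,WZZ,GS}. Ganguly \cite{Gan}, building on Garcia \cite{Gar}, gave a formulation for general driving semimartingales, which is our starting point. In outline it reads as follows.

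\begin{theorem}[{\cite[Section 6]{Gan}}]
Let $X_n=U_n+F(X_{n-})\cdot Y_n$ take values in a Banach space, where $F$ is continuous and the infinite-dimensional semimartingales $Y_n$ are uniformly exponentially tight. Suppose that $(U_n,Y_n)$ satisfies an LDP, that $(U_n,X_n,Y_n)$ is exponentially tight, and that $x=u+F(x)\cdot y$ has a unique solution for each $(u,y)$ of finite cost. Then $X_n$ satisfies an LDP, and the cost of $x$ is the least cost of a pair $(u,y)$ producing it.
\end{theorem}

These results for jump noise share two features. The noise coefficient is a continuous map on the state space, and the controlled (or \emph{skeleton}) equation is well posed. They therefore leave out the basic equation driven by a martingale random measure, in which each atom acts at one point, through the value of the solution at that point:
\begin{equation}\label{eq:she}
\partial_tu_n=\Delta u_n+f(u_n)+\s(u_n)\dot\Lambda_n,\qquad u_n(0)=u_0 .
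\end{equation}
Here $\Lambda_n$ is a L\'evy white noise with jumps of order $1/n$ and intensity of order $n$. Equations of this type go back to Walsh's model of a neuron \cite{W81,W86}. Their solution theory is in \cite{SLB,Ch}, and the linear case describes a continuum directed polymer \cite{BCL}. To our knowledge no small-noise LDP has been proved for \eqref{eq:she} with nonconstant $\s$.

There are two obstacles. The solution is unbounded near each atom. Also, a control $h$ of finite cost belongs at best to $L\log L$, whereas the skeleton equation $\partial_tu=\Delta u+f(u)+\s(u)h$ is subcritical only for $h\in L^r$ with $r>1+d/2$. We show that both obstacles affect the answer, and we find that answer. Here is a special case of our main result, Theorem \ref{th:main}.

\begin{theorem}\label{th:intro}
Let $n\Lambda_n$ be the difference of two independent Poisson processes of intensity $n$ on $[0,\infty)\times\T^d$. Let $u_0$ be continuous and let $f,\s$ be Lipschitz. Suppose that $\s$ has finitely many zeros, that $\s(u_0)\not\equiv0$, and that
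\[
|\s(u)|/\log|u|\to c\in[0,\infty]\qquad\text{as }|u|\to\infty .
\]
If $c=0$, suppose also that $|\s(u)|$ is comparable at infinity to a nondecreasing function of $|u|$, for instance a constant. Then $\{u_n\}$ satisfies the LDP in $\bigcap_{q<1+2/d}L^q_{\rm loc}$. If $c<\infty$, the rate function is good and equals
\[
I(u)=\inf\Big\{\iint\Psi^*(h)+\frac{1+2/d}{c}\,\|\mu\|_{TV}:\ \partial_tu=\Delta u+f(u)+\s(u)h+\mu,\ u(0)=u_0\Big\},
\]
where $\Psi^*$ is the Legendre transform of $2(\cosh\theta-1)$, and the measure $\mu$ must vanish if $c=0$. If $c=\infty$, then $I\equiv0$.
\end{theorem}

The general theorem allows infinite activity, unbounded jumps, one-sided noise, a Gaussian part when $d=1$, and operators other than the Laplacian. Corollary \ref{cor:iff} gives a necessary and sufficient condition for the Freidlin--Wentzell rate function to be correct. Note that the infimum above counts \emph{every} solution of the skeleton equation. Example \ref{ex:max} shows that some of them are at positive distance from all solutions with bounded controls.

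We now comment on the proof. The upper bound uses exponential martingales, with test functions restricted to an interval determined by $\s$. The main work is the lower bound, which rests on a device we call a \emph{hot spot}. Just after a Poisson atom, the solution is very large on a tiny region, whatever zeros $\s$ has at moderate values. We raise the intensity on that region, which enlarges it, and we repeat this over about $\log n$ scales. The result is a source of prescribed mass and sign, produced where $|u|$ exceeds a prescribed level. Sending the level to infinity gives the price of a point mass. To follow an arbitrary solution of the skeleton equation, we use a bounded feedback and let hot spots supply the mass that the feedback fails to deliver. The missing mass is just small enough to offset the growing price of hot spots.

The usual alternative approach is the weak convergence criterion of Budhiraja, Dupuis and Maroulas \cite{BDM}. Its hypotheses fail in Example \ref{ex:max}. Several ingredients of our answer have precedents. A linear price for singular parts appears for L\'evy processes with exponential tails \cite{LS}. The exponent $1+2/d$ governs semilinear heat equations \cite{Fuj}, in particular those with Dirac data \cite{BF}. Chong and Kevei \cite{CK1,CK2} studied the heavy tails that nearby atoms produce in \eqref{eq:she} at fixed noise strength. Concentrating optimal fluctuations also occur in the Gaussian weak-noise theory in dimension two \cite{LD}.

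Section \ref{sec:set} introduces the equation and the hypotheses. Section \ref{sec:uet} proves exponential tightness. Section \ref{sec:rate} identifies the rate function and proves the upper bound. Hot spots are constructed in Section \ref{sec:hot}, the LDP is proved in Section \ref{sec:ldp}, and Section \ref{sec:ex} contains examples. The Appendix collects facts about the kernel and the cumulant function.

\medskip\noindent
{\bf Notations:} $(E,r)$ is a compact metric space with a Borel probability measure $dx$. We put $S=[0,\infty)\times E$ and $S_T=[0,T]\times E$, with points $z=(t,x)$, $z'=(s,y)$ and measure $dz=dt\,dx$. The measure of a set $A$ is $|A|$, and $\|\cdot\|_{q,T}$ is the norm of $L^q(S_T)$. A measure on $S$ means a signed measure $\mu=\mu^+-\mu^-$ that is finite on each $S_T$, and a function $g$ is identified with $g\,dz$. We use $0\cdot\infty=0$. Positive constants $c,C$ may change from line to line.

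\section{L\'evy white noise and the stochastic equation}\label{sec:set}

\subsection{The kernel}

\begin{condition}\label{c:ker}
$(P_t)$ is a strongly continuous Markov semigroup on $C(E)$ with a symmetric, strictly positive density $G_t(x,y)$. There are $\beta,D>0$ and, for each $T$, constants $c,C$ such that for $0<s\le t\le T$ and $0<\rho\le1$:
\begin{enumerate}[label={\rm(\roman*)}]
\item $G_t(x,y)\le Ct^{-\beta}$, and $G_t(x,y)\ge ct^{-\beta}$ if $r(x,y)\le ct^{\beta/D}$;
\item $|B(x,\rho)|\ge c\rho^D$;
\item $|G_t(x,y)-G_s(x,y')|\le Cs^{-C}(t-s+r(y,y'))^c$.
\end{enumerate}
\end{condition}

This holds with $\beta=d/2$ for the Laplacian on $\T^d$, on a compact connected $d$-dimensional manifold, or on an interval with Neumann conditions. It holds with $\beta=d/(2a)$ for $-(-\Delta)^a$ on $\T^d$, $0<a<1$. Put
\[
K(z,z')=G_{t-s}(x,y)1_{\{s<t\}},\qquad K\mu(z)=\int K(z,z')\mu(dz'),\qquad q_*=1+1/\beta .
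\]
Our state space is the separable Fr\'echet space
\[
\X=\bigcap_{T>0}\ \bigcap_{1\le q<q_*}L^q(S_T).
\]
By Lemma \ref{l:ker}, $K$ maps measures into $\X$. The range of $q$ is optimal, because the potential $K(\cdot,z')$ of one atom is not locally in $L^{q_*}$.

\subsection{The noise}

Let $W$ be Gaussian white noise on $S$. Let $N_n$ be an independent Poisson measure on $S\times(\R\setminus\{0\})$ with intensity $n\,dz\,\nu(d\xi)$, and let $\tilde N_n$ be its compensated version. Set
\[
\Lambda_n(dz)=\frac b{\sqrt n}W(dz)+\frac1n\int\xi\,\tilde N_n(dz,d\xi).
\]

\begin{condition}\label{c:noise}
$\nu((0,\infty))>0$, and $\int_{|\xi|>1}e^{a|\xi|}\nu(d\xi)<\infty$ for all $a$. There is $p\in(1,2]$ with $p<q_*$ and $\int|\xi|^p\nu(d\xi)<\infty$, and $p=2$ if $b\ne0$.
\end{condition}

The condition on $p$ is the usual one for function-valued solutions \cite{SLB}. Let
\[
\Psi(\theta)=\frac{b^2\theta^2}2+\int(e^{\theta\xi}-1-\theta\xi)\,\nu(d\xi),
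\]
and let $\Psi^*$ be its Legendre transform. For $V>0$ let $\omega_\pm(V)$ be the positive root of $\Psi(\pm\theta)=V$, and write $\omega=\omega_+$. If the jumps are bounded, then $\omega(V)\asymp\log V$ as $V\to\infty$.

We use the following standard inequality (see \cite{MR}). Let $X$ be the sum of a continuous martingale and the compensated integral of a predictable function $w$ against a point process with compensator $\pi$. For $q>1$, with $q\ge2$ if the continuous part is present,
\begin{equation}\label{eq:mom}
\EE|X_T|^q\le C\,\EE\int|w|^q\,d\pi+C1_{\{q\ge2\}}\EE\langle X\rangle_T^{q/2}.
\end{equation}
In particular, for $q\ge p$,
\begin{equation}\label{eq:mom2}
\EE\Big|\int_{S_T}w\,d\Lambda_n\Big|^q\le Cn^{-c}\,\EE\int_{S_T}|w|^q\,dz .
\end{equation}

\subsection{The equation}

Write $\bar u(t,x)=P_tu_0(x)$. We study
\begin{equation}\label{eq:mild}
u_n(z)=\bar u(z)+Kf(u_n)(z)+\int K(z,z')\s(u_n(z'))\,\Lambda_n(dz').
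\end{equation}

\begin{condition}\label{c:coef}
$u_0$ is continuous, and $f,\s$ are Lipschitz with constant $L$. The zero set of $\s$ is nowhere dense, and $\s(u_0)\not\equiv0$. One of the following holds.
\begin{enumerate}
\item[(T)] (Two-sided noise.) $\nu((-\infty,0))>0$, and $\omega_-(V)\asymp\omega_+(V)$ as $V\to\infty$.
\item[(O)] (One-sided noise.) $\nu((-\infty,0))=0$, and $\s\ge0$.
\end{enumerate}
\end{condition}

Case (T) includes all symmetric $\nu$ and all two-sided $\nu$ of bounded support. We call the sign $+$ \emph{allowed} in both cases, and the sign $-$ allowed in case (T).

By \eqref{eq:mom2} and Lemma \ref{l:ker}, the Picard iteration of \cite{W86,SLB} gives a unique predictable solution of \eqref{eq:mild} with $\sup_{z\in S_T}\EE|u_n(z)|^q<\infty$ for all $T$ and all $q<q_*$. Thus $u_n\in\X$ almost surely. The same estimates show that $u_n$ converges in probability to the solution of the noiseless equation.

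\begin{condition}\label{c:grow}
The limits
\begin{equation}\label{eq:kappa}
\kappa_\pm=\lim_{|u|\to\infty}\ \sup\{a\ge0:\Psi(\pm a\s(u))\le|u|^{q_*}\}\in[0,\infty]
\end{equation}
exist. If $\kappa_+=\infty$, then for all large $|v|$,
\begin{equation}\label{eq:mono}
|\s(u)|\le C|\s(v)|\qquad\text{whenever }|u|\le|v| .
\end{equation}
\end{condition}

When $\s(u)\ne0$, the supremum in \eqref{eq:kappa} equals $\omega_{\pm\sgn\s(u)}(|u|^{q_*})/|\s(u)|$. In case (T), $\kappa_+$ and $\kappa_-$ are therefore both zero, both infinite, or both in $(0,\infty)$. In case (O), $\kappa_-=\infty$ by Lemma \ref{l:psi}(iv). By Lemma \ref{l:psi}(ii), $\kappa_+=\infty$ exactly when $\s(u)=o(\omega(|u|))$. In every case
\begin{equation}\label{eq:nondeg}
\liminf_{|u|\to\infty}|\s(u)|>0 .
\end{equation}
Conditions \ref{c:ker}--\ref{c:grow} are assumed from now on, unless we say otherwise. Define the interval
\[
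\Theta=\{0\}\cup(-\kappa_-,\kappa_+).
\]

\begin{lemma}\label{l:grow}
If $a\in\Theta$, then $\Psi(a\s(u))\le C(1+|u|^q)$ for some $q<q_*$. If $\kappa_+>0$, then there is $a>0$ such that
\begin{equation}\label{eq:lin}
\Psi(a\s(u))+\Psi(-a\s(u))\le C(1+|u|).
\end{equation}
In that case $|\s(u)|\le C\log(2+|u|)$.
\end{lemma}

\begin{proof}
If $a'\in\Theta$, then $\Psi(a'\s(u))\le C(1+|u|^{q_*})$. Apply Lemma \ref{l:psi}(i) with the ratio $a/a'<1$, which we take equal to $1/q_*$ to get \eqref{eq:lin}. For negative $a$ in case (O), use Lemma \ref{l:psi}(iv) instead. The last claim follows from $\omega(V)\le C\log V$.
\end{proof}

\section{Uniform exponential tightness}\label{sec:uet}

Throughout this section $\kappa_+>0$. Fix $T$ and $q\in[p,q_*)$, and put
\[
\LL=L^q(S_T),\qquad \mathcal V_n(t)=\int_{S_t}(1+|u_n|)\,dz .
\]
For a continuous map $k:S_T\to\LL$ define
\[
Y_n^k(t)=\int_{S_t}k(z)\s(u_n(z))\,\Lambda_n(dz).
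\]
By \eqref{eq:mom2} and approximation by maps of finite rank, this is a c\`adl\`ag $\LL$-valued martingale. The next lemma is a form of the uniform exponential tightness of \cite{Gar,Gan}, with time measured by the clock $\mathcal V_n$.

\begin{lemma}\label{l:uet}
There is a constant $C$ such that, for all $n$, all $R\ge1$ and all $k$ with $\sup_z\|k(z)\|_\LL\le1$,
\[
\PP\big(\|Y_n^k(t)\|_\LL>C(R+\mathcal V_n(t))\text{ for some }t\le T\big)\le e^{-nR}.
\]
\end{lemma}

\begin{proof}
Let $T_j=\inf\{t:\mathcal V_n(t)\ge j/n\}\wedge T$, so that
\begin{equation}\label{eq:clock}
n\int_{(T_j,T_{j+1}]\times E}(1+|u_n|)\,dz\le1 .
\end{equation}
Write $y=\s(u_n(z))\xi$. Decompose $nY_n^k=Y'+Y''$, where $Y''$ is the compensated sum of the jumps with $|y|>1$. By \eqref{eq:lin},
\[
\int_{|y|>1}e^{a|y|}\nu(d\xi)\le C(1+|u_n|).
\]
By \eqref{eq:clock} and the exponential supermartingale of a point process, the total variation of $Y''$ on $(T_j,T_{j+1}]$ has a conditional exponential moment of order $a$, given $\mathcal F_{T_j}$, bounded by a constant.

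The jumps of $Y'$ have norm at most $1$. Let $\tau\in[T_j,T_{j+1}]$ be a stopping time. Apply \eqref{eq:mom} to each coordinate of $Y'$ and integrate over the coordinate, using Minkowski's inequality for the bracket when $q\ge2$. Since $|\s(u)|^2+|\s(u)|^q\le C(1+|u|)$, the bound \eqref{eq:clock} gives
\[
\EE\big[\|Y'(T_{j+1})-Y'(\tau)\|_\LL^q\,\big|\,\mathcal F_\tau\big]\le C .
\]
By Doob's inequality there is $C'$ such that $Y'$ moves a distance $C'$ during $[\tau,T_{j+1}]$ with conditional probability at most $1/2$. Applying this at successive exit times, as in the John--Nirenberg lemma, shows that the oscillation of $Y'$ on $[T_j,T_{j+1}]$ has a conditional exponential tail.

Consequently $X_j=\sup_{T_j\le t\le T_{j+1}}n\|Y_n^k(t)-Y_n^k(T_j)\|_\LL$ satisfies $\EE[e^{cX_j}|\mathcal F_{T_j}]\le e$ for a small constant $c$. By the maximal inequality for supermartingales, with probability at least $1-e^{-nR}$ we have $c\sum_{j<J}X_j\le J+nR$ for all $J$. Take $J=\lfloor n\mathcal V_n(t)\rfloor+1$.
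\end{proof}

\begin{theorem}\label{th:tight}
If $\kappa_+>0$, then $\{u_n\}$ is exponentially tight in $\X$.
\end{theorem}

\begin{proof}
We regard kernels as maps $z'\mapsto K(\cdot,z')\in\LL$. Let $K_1=K\chi(t-s)$ and $K_2=K-K_1$, where $\chi$ is continuous with values in $[0,1]$, vanishes on $[0,\e]$ and equals $1$ on $[2\e,\infty)$. Then $o_\e=\sup_{z'}\|K_2(\cdot,z')\|_\LL$ tends to $0$ with $\e$. On $S_t$, the stochastic integral in \eqref{eq:mild} equals $Y_n^{K_1}((t-\e)^+)+Y_n^{K_2}(t)$. By Lemma \ref{l:uet}, outside an event of probability $2e^{-nR}$,
\[
\mathcal V_n(t)\le CR+C\int_0^t\mathcal V_n(s)\,ds+C\mathcal V_n((t-\e)^+)+Co_\e\mathcal V_n(t),\qquad t\le T,
\]
with $C$ independent of $\e$. Fix $\e$ with $Co_\e\le1/2$. Gronwall's inequality on successive intervals of length $\e$ gives $\mathcal V_n(T)\le CR$.

Now let $\e'>0$. Choose a finite partition of unity $(\psi_i)$ on $S_T$ and points $z_i$ such that $k(z')=\sum_i\psi_i(z')K(\cdot,z_i)$ is uniformly within $\e'$ of $K(\cdot,z')$. Apply Lemma \ref{l:uet} to $K-k$ and to each $\psi_i$, multiplied by a unit vector of $\LL$. Outside an event of probability $C_{\e'}e^{-nR}$, we find
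\[
\|u_n-\bar u-K\lambda\|_{q,T}\le C\e'R
\]
for a measure $\lambda$ on $S_T$ of total variation at most $C_{\e'}R$. By Lemma \ref{l:ker}, these functions $\bar u+K\lambda$ lie in a compact subset of $\X$.

Since $q,T,\e'$ are arbitrary, for every $R$ and every radius there is a compact set whose neighborhood of that radius contains $u_n$ except with probability $O(e^{-nR})$. This is equivalent to exponential tightness \cite[Lemma 3.3]{FK}.
\end{proof}

\section{Identification of the rate function}\label{sec:rate}

Say that a pair $(h,\mu)$ {\bf represents} $u\in\X$ if $h$ is measurable, $\s(u)h$ is locally integrable, $\mu$ is a measure on $S$, and
\begin{equation}\label{eq:skel}
u=\bar u+K\big(f(u)+\s(u)h+\mu\big).
\end{equation}
One pair may represent several functions. If $\kappa_+=\kappa_-=0$, put $I\equiv0$. Otherwise put
\begin{equation}\label{eq:rate}
I(u)=\inf\Big\{\int_S\Psi^*(h)\,dz+\kappa_+\mu^+(S)+\kappa_-\mu^-(S):\ (h,\mu)\text{ represents }u\Big\}.
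\end{equation}

\begin{theorem}\label{th:upper}
$I$ is lower semicontinuous, and the large deviation upper bound with rate function $I$ holds for compact subsets of $\X$.
\end{theorem}

\begin{proof}
We may assume $\kappa_->0$, since otherwise $I\equiv0$. For $\psi\in C_c(S)$ define
\[
K^*\psi(z')=\int\psi(z)K(z,z')\,dz,\qquad \mathcal L_u(\psi)=\int(u-\bar u-Kf(u))\psi\,dz .
\]
Then $K^*\psi\in C_c(S)$. When $\phi=K^*\psi$ takes values in $\Theta$, put
\[
\mathcal J_\psi(u)=\mathcal L_u(\psi)-\int\Psi(\phi\s(u))\,dz .
\]
This functional is continuous on $\X$ by Lemma \ref{l:grow}. The stochastic Fubini theorem gives $\mathcal L_{u_n}(\psi)=\int\phi\s(u_n)\,d\Lambda_n$. Hence $\exp(n\mathcal J_\psi(u_n))$ is the terminal value of a positive local martingale starting at $1$, and its mean is at most $1$. Chebyshev's inequality and a finite covering give the upper bound on compact sets with the lower semicontinuous function $\tilde I=\sup_\psi\mathcal J_\psi$.

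Young's inequality gives $\tilde I\le I$. It remains to prove $I(u)\le\tilde I(u)$ when $\tilde I(u)<\infty$.

\emph{The source of $u$ is a measure.} Choose $\psi_T\ge0$ with $K^*\psi_T\ge1$ on $S_T$. Let $\psi$ be supported in $S_T$, with $|K^*\psi|\le1$. For a small fixed $a>0$, the two functions $a(\pm K^*\psi-K^*\psi_T)$ are nonpositive and take values in $\Theta$. Therefore $|\mathcal L_u(\psi)|\le C_T$.

For $\phi\in C_c(S)$, consider
\[
\phi_\e(s)=\frac1\e\int_0^\e P_\tau\phi(s+\tau)\,d\tau=K^*\psi_\e(s),\qquad\text{where }\psi_\e(s)=\frac{\phi(s)-P_\e\phi(s+\e)}\e .
\]
The functions $\phi_\e$ converge uniformly to $\phi$ and take values in the convex hull of its range. If $\phi$ is supported in $S_T$, so is $\psi_\e$. By the Riesz theorem there is a unique measure $\lambda$ with $\mathcal L_u(\psi)=\int K^*\psi\,d\lambda$ for all $\psi$. This says that $u=\bar u+K(f(u)+\lambda)$. Moreover
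\begin{equation}\label{eq:dual}
\tilde I(u)\ge\int\phi\,d\lambda-\int\Psi(\phi\s(u))\,dz
\end{equation}
for all $\phi\in C_c(S)$ with values in $\Theta$.

\emph{Pointwise optimization.} By Lusin's theorem and dominated convergence, \eqref{eq:dual} extends to Borel functions $\phi$ of compact support with values in a compact subinterval of $\Theta$. Write $\lambda=g\,dz+\lambda_s$ with $\lambda_s$ singular. Optimizing over $\phi$ gives
\[
\tilde I(u)\ge\int\sup_{a\in\Theta}\{ag-\Psi(a\s(u))\}\,dz+\kappa_+\lambda_s^+(S)+\kappa_-\lambda_s^-(S).
\]
Put $h=0$ where $\s(u)=0$. Elsewhere, let $\s(u)h$ be the point nearest to $g$ in the closure of the interval $\{\s(u)\Psi'(a\s(u)):a\in\Theta\}$. Then $|\s(u)h|\le|g|$, and the last integrand equals
\[
\Psi^*(h)+\kappa_+(g-\s(u)h)^++\kappa_-(g-\s(u)h)^- .
\]
So the pair $(h,\lambda-\s(u)h)$ represents $u$ and costs at most $\tilde I(u)$.
\end{proof}

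\section{Hot spots}\label{sec:hot}

This section uses only Conditions \ref{c:ker}--\ref{c:coef} and \eqref{eq:nondeg}. Fix $T\ge1$ and $q\in[p,q_*)$.

\begin{definition}
A {\bf feedback} with cost density $\Upsilon\in L^1(S_T)$ is a Borel function $H$ on $S_T\times\R$, with values in a compact subset of $\Psi'(\R)$, such that $\Psi^*(H(z,v))\le\Upsilon(z)$, and such that
\[
F(z,v)=\s(v)H(z,v)
\]
is bounded and is Lipschitz in $v$ uniformly in $z$.
\end{definition}

\begin{definition}
A {\bf hot spot} with origin $(t_0,x_0)$, mass $m>0$ and duration $\tau\le1$ consists of the sets
\[
A_k=(t_0+\tau_k/2,\,t_0+\tau_k]\times B(x_0,c_1\tau_k^{\beta/D}),\qquad \tau_k=4^{-k}\tau,\quad k\ge0,
\]
and the source
\[
\gamma=\sum_{k\ge0}\frac{m_k-m_{k+1}}{|A_k|}1_{A_k},\qquad m_k=4^{-k\beta}m .
\]
\end{definition}

Thus $\gamma$ has mass $m$, and the sets $A_k$ with large $k$ come first in time. By Condition \ref{c:ker} we can fix $c_1\le1$ so small that
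\begin{equation}\label{eq:core}
|A_k|\ge c\tau_k^{1+\beta},\qquad K(z,z')\ge c\tau_k^{-\beta}\quad\text{for }z\in A_k,\ z'\in A_j,\ j>k .
\end{equation}
Here we used that $t-s\in[\tau_k/4,\tau_k]$ for such $z,z'$.

Consider a feedback together with hot spots $i=0,\dots,J$ in $S_T$. Spot $i$ has origin $z_i=(t_i,x_i)$, mass $m_i$, duration $\tau_i$, source $\gamma_i$ and an allowed sign $\eta_i$. We write $A_{i,k}$, $\tau_{i,k}$, $m_{i,k}$ for the quantities defined above. We call this a {\bf plan at level $U$} if $t_0=0$, $\eta_0=+$, $\s(u_0(x_0))\ne0$, and, for some $\vartheta>0$,
\begin{equation}\label{eq:plan}
t_{i+1}\ge t_i+\tau_i+\vartheta,\qquad m_i\tau_i^{-\beta}=C_0U,\qquad U\ge C_0\Big(1+\|F\|_\infty+\vartheta^{-\beta}\sum_im_i\Big).
\end{equation}
Here $C_0$ is a large constant that depends only on the equation and on $T$. In particular, $|\s(u)|\ge c_0>0$ for $|u|\ge C_0$.

The \emph{path} of the plan is the unique integrable solution of
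\[
v=\bar u+K\Big(f(v)+F(\cdot,v)+\sum_i\eta_i\gamma_i\Big).
\]
Let $\mathcal A$ be the union of all the sets $A_{i,k}$. Put
\begin{equation}\label{eq:price}
V=U^{q_*}\big(1\wedge\min_im_i\big)^{-1/\beta},\qquad
\mathcal P_\pm(U,V)=\sup_{|u|\ge U}\frac{\omega_{\pm\sgn\s(u)}(V)+C_1}{|\s(u)|}.
\end{equation}

\begin{theorem}\label{th:hot}
There is a constant $C_1$, depending only on the equation and on $T$, such that for every plan and every $\e>0$,
\[
\liminf_{n\to\infty}\frac1n\log\PP(\|u_n-v\|_{q,T}<\e)\ge-\int_{S_T}\Upsilon\,dz-C_1\int_{\mathcal A}(1+\Upsilon)\,dz-\sum_im_i\mathcal P_{\eta_i}(U,V).
\]
\end{theorem}

\begin{proof}
Write $\ell=\log n$. Unless stated otherwise, constants in Steps 1--4 may depend on the plan, but not on $n$.

\medskip\noindent
\emph{Step 1: the origins can be assumed to avoid the zeros of $\s$.}
Let $v_i$ be the path obtained by keeping only the spots $j<i$. The function $v_0$ is continuous, and $v_0(z_0)=u_0(x_0)$. For $i\ge1$, Lemma \ref{l:comp} shows that $v_i$ is bounded for $t\ge t_i-3\vartheta/4$. The equation then shows that it is continuous for $t\ge t_i-\vartheta/2$.

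Increase the mass of spot $0$, keeping $\tau_0$ and everything else fixed. By Lemma \ref{l:comp}, the resulting change in $v_i(z_i)$ is comparable to the change in mass, because $0<K\gamma_0(z_i)<\infty$. So for $i\ge1$, $v_i(z_i)$ is a continuous and strictly increasing function of that mass. The zero set of $\s$ is closed and nowhere dense. Hence there are arbitrarily small increases after which, for some $\delta_0\in(0,c_0]$,
\begin{equation}\label{eq:start}
|\s(v_i(z_i))|\ge2\delta_0\qquad\text{for }i=0,\dots,J .
\end{equation}
The path $v$ and the claimed bound change by arbitrarily little. We therefore assume \eqref{eq:start}, at the price of a factor of at most $2$ in \eqref{eq:plan}.

\medskip\noindent
\emph{Step 2: the change of measure.}
Take $\delta$ from Lemma \ref{l:psi}(iii). Choose $R$ such that, for each allowed sign,
\[
\pi_\pm(\xi)=e^{\omega_\pm(V)|\xi|}1_{\{\delta\le\pm\xi\le R\}}\qquad\text{satisfies}\qquad\int\pi_\pm\,d\nu\ge V/2 .
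\]
Let $k_i$ be the least $k$ with $m_{i,k}\le\delta\delta_0/n$. Then $k_i=O(\ell)$. For $0\le k\le k_i$ put
\[
a_{i,k}=(1+\ell^{-1/2})(m_{i,k}-m_{i,k+1})+\ell^4/n .
\]

Attach independent uniform labels in $[0,1]$ to the atoms of $N_n$. Some atoms will be declared \emph{extra}, and the others \emph{ordinary}. Let
\[
\Gamma_i=\sum\frac{|\s(u_n(z))\xi|}n\,\delta_z ,
\]
where the sum is over the extra atoms $(z,\xi)$ in spot $i$. Call $z=(t,x)\in A_{i,k}$, $k\le k_i$, \emph{open} if
\[
\Gamma_i(\{s<t\})<m_{i,k},\qquad|u_n(z)|\le\ell,\qquad\text{and}\qquad
\begin{cases}|u_n(z)|\ge U&\text{if }k<k_i,\\ |\s(u_n(z))|\ge\delta_0&\text{if }k=k_i.\end{cases}
\]
At an open point, let $\pi=\pi_\pm$ according to the sign of $\eta_i\s(u_n(z))$, and put
\[
\varphi'(z,\xi)=\lambda(z)\pi(\xi),\qquad\lambda(z)=\frac{a_{i,k}}{|A_{i,k}|\,|\s(u_n(z))|\int|\xi|\pi\,d\nu}.
\]
Put $\varphi'=0$ at all other points. Finally let
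\[
\theta(z)=(\Psi')^{-1}\big(H(z,u_n(z))\big),\qquad\varphi(z,\xi)=e^{\theta(z)\xi}+\varphi'(z,\xi).
\]
An atom is extra if its label is less than $\varphi'/\varphi$. Only finitely many atoms in $S_T$ have $|\xi|\ge\delta$. These definitions are therefore a finite recursion in time, and $\theta,\varphi$ are predictable.

For fixed $n$, the functions $\theta$ and $\varphi'$ are bounded, and $\varphi'$ vanishes unless $\delta\le|\xi|\le R$. Girsanov's theorem \cite[Chapter III]{JS} gives a probability $\QQ_n$, whose density has moments of all orders, under which $W-\sqrt n\,b\theta\,dz$ is a white noise and $N_n$ has compensator $n\varphi\,dz\,\nu(d\xi)$. The ordinary and extra atoms then have intensities $ne^{\theta\xi}$ and $n\varphi'$ with respect to $dz\,\nu(d\xi)$.

Let $\Lambda_n'$ be the noise built from the new white noise and the $\QQ_n$-compensated ordinary atoms. The drift removed from them is $\Psi'(\theta)=H$. Hence
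\begin{equation}\label{eq:tilt}
u_n=\bar u+K\Big(f(u_n)+F(\cdot,u_n)+\sum_i\eta_i\Gamma_i\Big)+Z_n,\qquad Z_n(z)=\int K(z,z')\s(u_n(z'))\,\Lambda_n'(dz').
\end{equation}
Each atom of $\Gamma_i$ has mass between $\delta\delta_0/n$ and $C\ell/n$, and $\Gamma_i(S)\le m_i+C\ell/n$. The compensator of $\Gamma_i$ is
\[
\bar\Gamma_i=1_{\rm open}\,g_i,\qquad g_i=\sum_{k\le k_i}\frac{a_{i,k}}{|A_{i,k}|}1_{A_{i,k}} .
\]
Note that $g_i\to\gamma_i$ in $L^1$. In Steps 3 and 4, probabilities and expectations refer to $\QQ_n$.

\medskip\noindent
\emph{Step 3: $Z_n$ is small.}
For $k\le k_i$ we have $m_{i,k}\ge c/n$ and $\tau_{i,k}^\beta\ge c/n$. So $g_i\le C\ell^4/\tau_{i,k}$ on $A_{i,k}$. For $1\le q'\le q$, Lemma \ref{l:ker} gives
\[
\sup_z\int K(z,z')^{q'}g_i(z')\,dz'\le C\ell^4\sum_{k\le k_i}\tau_{i,k}^{-\beta(q'-1)}\le C\ell^5n^{q'-1}.
\]
Apply \eqref{eq:mom} to $K(\Gamma_i-\bar\Gamma_i)$. The atoms have mass at most $C\ell/n$, so the powers of $n$ cancel, and $\sup_z\EE|K\Gamma_i(z)|^q\le\ell^C$ for large $n$.

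The bound \eqref{eq:mom2} holds for $\Lambda_n'$, because $\theta$ is bounded uniformly in $n$. Thus $y(t)=\sup_x\EE|u_n(t,x)|^q$ satisfies
\[
y(t)\le\ell^C+C\int_0^t(t-s)^{-\beta(q-1)}y(s)\,ds .
\]
For each $n$ the function $y$ is bounded, by H\"older's inequality and the moment bounds under $\PP$. Since $\beta(q-1)<1$, Gronwall's inequality gives $y\le\ell^C$. Using \eqref{eq:mom2} once more,
\begin{equation}\label{eq:Z}
\sup_{z\in S_T}\EE|Z_n(z)|^q\le n^{-c}\qquad\text{for large }n .
\end{equation}
Put $\hat Z_n=|Z_n|+K|Z_n|$. Let $\Omega_n$ be the event that, in every $A_{i,k}$ with $k\le k_i$, the set $\{\hat Z_n>1/\ell\}$ occupies a fraction at most $1/\ell$. Markov's inequality and \eqref{eq:Z} give $\QQ_n(\Omega_n)\to1$.

\medskip\noindent
\emph{Step 4: every spot fills up.}
We prove by induction on $i$ that $\Gamma_i\to\gamma_i$ weakly, in probability.

The variable $(\Gamma_i-\bar\Gamma_i)(A_{i,k})$ is centered and has variance at most $C\ell a_{i,k}/n$. By Chebyshev's inequality, its modulus exceeds $\ell^{-1/2}a_{i,k}/4$ with probability at most $C\ell^2/(na_{i,k})\le C\ell^{-2}$. Removing an event of probability $O(1/\ell)$ from $\Omega_n$, we may assume that on $\Omega_n$
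\begin{equation}\label{eq:cheb}
\Gamma_i(A_{i,k})\ge\bar\Gamma_i(A_{i,k})-\tfrac14\ell^{-1/2}a_{i,k}\qquad\text{for all }i\text{ and all }k\le k_i .
\end{equation}
Say that stage $k$ \emph{succeeds} if $\Gamma_i(\{s\le t_i+\tau_{i,k}\})\ge m_{i,k}$.

\emph{The first stage, $k=k_i$.} One atom is enough for success. Suppose that there is none. Subtract the equation of $v_i$ from \eqref{eq:tilt} and apply Lemma \ref{l:comp}. Almost everywhere on $A_{i,k_i}$,
\[
|u_n-v_i|\le C\hat Z_n+C\sum_{j<i}\big(|w_j|+K|w_j|\big),\qquad w_j=K(\Gamma_j-\gamma_j).
\]
By the induction hypothesis, $w_j\to0$ in probability, both in $L^1(S_T)$ and uniformly on $\{t\ge t_i-\vartheta/2\}$. The sum above therefore tends to $0$ uniformly on $\{t\ge t_i\}$.

The set $A_{i,k_i}$ shrinks to $z_i$. By \eqref{eq:start}, outside an event of vanishing probability, almost all its points with $\hat Z_n\le1/\ell$ are open. On $\Omega_n$ this gives $\bar\Gamma_i(A_{i,k_i})\ge(1-1/\ell)a_{i,k_i}$, which contradicts \eqref{eq:cheb}. So the first stage succeeds with probability tending to $1$.

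\emph{The later stages, $k<k_i$.} Write $f(u_n)=f(0)+\alpha u_n$ with $|\alpha|\le L$, and apply Lemma \ref{l:comp} to $u_n-Z_n$. For $t\in[t_i,t_i+\tau_i]$ and large $n$,
\[
|u_n-\eta_iK^\alpha\Gamma_i|\le C\Big(1+\|F\|_\infty+\vartheta^{-\beta}\sum_jm_j+\hat Z_n\Big),
\]
where $C$ depends only on the equation and on $T$. If $C_0$ is large enough, the right side is at most $U$ wherever $\hat Z_n\le1/\ell$.

Suppose that $\Omega_n$ occurs, stage $k+1$ succeeds and stage $k$ fails. By \eqref{eq:core}, on $A_{i,k}$,
\[
K^\alpha\Gamma_i\ge c\,m_{i,k+1}\tau_{i,k}^{-\beta}\ge c'C_0U\ge2U .
\]
Here $c'$ again depends only on the equation and on $T$, and the last inequality completes the choice of $C_0$. Thus $|u_n|\ge U$ on $A_{i,k}\cap\{\hat Z_n\le1/\ell\}$.

Since stage $k$ fails, $\int K^\alpha\Gamma_i(t,x)\,dx\le Cm_{i,k}$ for $t\le t_i+\tau_{i,k}$. The spatial section of $A_{i,k}$ has measure at least $c\tau_{i,k}^\beta$. By Markov's inequality, $K^\alpha\Gamma_i\le\ell-U$ outside a fraction $C/\ell$ of $A_{i,k}$. The open points therefore fill a fraction at least $1-C/\ell$ of $A_{i,k}$. For large $n$, \eqref{eq:cheb} gives
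\[
\Gamma_i(A_{i,k})\ge\big(1-C/\ell-\tfrac14\ell^{-1/2}\big)a_{i,k}\ge m_{i,k}-m_{i,k+1}.
\]
Then stage $k$ succeeds after all, a contradiction.

\emph{Conclusion of the induction.} We have shown that $\Gamma_i(S)\ge m_i$ with probability tending to $1$. For each bounded Borel $\phi$, the variance of $\int\phi\,d(\Gamma_i-\bar\Gamma_i)$ is $O(\ell/n)$. Hence $\bar\Gamma_i(S)\to m_i$ in probability. Since $\bar\Gamma_i\le g_i\to\gamma_i$ in $L^1$, it follows that $\bar\Gamma_i\to\gamma_i$ in total variation. So $\Gamma_i\to\gamma_i$ weakly, in probability, as claimed.

Lemmas \ref{l:ker} and \ref{l:comp} and \eqref{eq:Z} now yield
\begin{equation}\label{eq:lln}
\|u_n-v\|_{q,T}\le C\|Z_n\|_{q,T}+C\sum_i\|K(\Gamma_i-\gamma_i)\|_{q,T}\to0\qquad\text{in }\QQ_n\text{-probability}.
\end{equation}

\medskip\noindent
\emph{Step 5: the entropy.}
In this step $C$ depends only on the equation and on $T$. Let $\Phi(x)=x\log x-x+1$. The relative entropy of $\QQ_n$ with respect to $\PP$ is
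\[
\mathcal H_n=n\,\EE_{\QQ_n}\int_{S_T}\Big(\frac{b^2\theta^2}2+\int\Phi(\varphi)\,d\nu\Big)dz .
\]
Without the term $\varphi'$, the integrand would be $\theta\Psi'(\theta)-\Psi(\theta)=\Psi^*(H)\le\Upsilon$. For $x,y>0$ we have
\[
\Phi(x+y)\le\Phi(x)+x+y\log y,\qquad x\le2+\Phi(x).
\]
So the integrand is at most
\[
\Upsilon+C(1+\Upsilon)1_{\mathcal A}+\int\varphi'\log\varphi'\,d\nu .
\]
At an open point of $A_{i,k}$, since $|\xi|\ge\delta$ on the support of $\pi$,
\begin{equation}\label{eq:ent}
\int\varphi'\log\varphi'\,d\nu\le\frac{a_{i,k}}{|A_{i,k}|}\cdot\frac{\omega_{\eta_i\sgn\s(u_n)}(V)+\delta^{-1}\log^+\lambda}{|\s(u_n)|}.
\end{equation}
We have $\log^+\lambda=O(\ell)$ everywhere. Hence the stages with $m_{i,k}<\ell^4/n$, which include the first one, contribute $O(\ell^6/n)$ to $\mathcal H_n/n$.

At the other stages $|u_n|\ge U$ and $a_{i,k}\le3m_{i,k}$. By \eqref{eq:core} and \eqref{eq:plan},
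\[
\frac{m_{i,k}}{|A_{i,k}|}\le C4^km_i\tau_i^{-1-\beta}\le C4^kU^{q_*}m_i^{-1/\beta}\le C4^kV .
\]
Since $\int|\xi|\pi\,d\nu\ge\delta V/2$ and $|\s(u_n)|\ge c_0$, we get $\lambda\le C4^k$. Finally,
\[
\sum_ka_{i,k}\to m_i,\qquad\sum_k(k+1)m_{i,k}\le Cm_i .
\]
Summing \eqref{eq:ent} gives, for a suitable $C_1$,
\[
\limsup_n\frac{\mathcal H_n}n\le\int_{S_T}\Upsilon\,dz+C_1\int_{\mathcal A}(1+\Upsilon)\,dz+\sum_im_i\mathcal P_{\eta_i}(U,V).
\]
The theorem follows from \eqref{eq:lln} and the entropy inequality $\log\PP(B)\ge-(\mathcal H_n+\log2)/\QQ_n(B)$.
\end{proof}

\section{LDP for the stochastic partial differential equation}\label{sec:ldp}

\subsection{Approximation of an arbitrary controlled path}

Fix $T\ge1$ and $q\in(p,q_*)$. Let $(h,\mu)$ represent $u$, with $\int\Psi^*(h)\,dz<\infty$, and with $\mu\ge0$ in case (O). Put $g=\s(u)h$ and
\[
S^M=\{z\in S_T:|h|\le M,\ |\s(u)|\le M\},\qquad \mathcal R(M)=\int_{S_T\setminus S^M}|g|\,dz .
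\]
Then $\mathcal R(M)\to0$ as $M\to\infty$. The next lemma uses the same hypotheses as Section \ref{sec:hot}. Its error bounds are polynomial in $M$, although the feedback it uses has Lipschitz constant of order $M$.

\begin{lemma}\label{l:approx}
There are constants $A\ge1$, $c\in(0,1/2]$ and $C$ with the following property. For all large $M$ and all $U\ge M^A$ there is a plan on $S_{T+1}$ at level $U$, with $\Upsilon=\Psi^*(h)1_{S_T}$, such that:
\begin{enumerate}[label={\rm(\roman*)}]
\item its path satisfies $\|u-v\|_{q,T}\le CM^{-c}$;
\item $|\mathcal A|\le1/M$ and $V\le U^{q_*}M^A$;
\item the spots of sign $\pm$ have total mass at most $\mu^\pm(S_T)+\mathcal R(M^c)+CM^{-c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=1/M$.

\emph{The feedback.} For $z\in S^M$ with $\s(u(z))\s(v)>0$, put
\[
H(z,v)=(1-\rho)h(z)\min\Big\{1,\frac{\s(u(z))}{\s(v)}\Big\},
\]
and put $H=0$ otherwise. Since $H$ lies between $0$ and $(1-\rho)h$, it takes values in a compact subset of $\Psi'(\R)$, and $\Psi^*(H)\le\Psi^*(h)$. Moreover
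\[
F(z,v)=(1-\rho)h(z)1_{S^M}(z)\operatorname{median}\{0,\s(u(z)),\s(v)\}.
\]
So $|F|\le M^2$, and $F$ is Lipschitz in $v$.

For any function $v$, the \emph{defect} $\zeta=g-F(\cdot,v)$ on $S_T$ lies between $0$ and $g$. For $1\le M'\le M$ it satisfies
\begin{equation}\label{eq:defect}
|\zeta|\le|g|1_{S_T\setminus S^{M'}}+\rho|g|+L|h|1_{S^{M'}}|u-v| .
\end{equation}

\emph{The spots.} By Condition \ref{c:ker}(ii), $E$ has a partition into $J_E\le CM^D$ nonempty Borel sets $E_l$ of diameter at most $\rho$. Divide $[0,T)\times E$ into the cells obtained by intersecting it with the sets $[j\rho,(j+1)\rho)\times E_l$.

To each cell and each allowed sign, assign one spot with origin in $[(j+1)\rho,(j+2)\rho)\times E_l$. Choose the starting times to be distinct multiples of $2\vartheta$, where $\vartheta=\rho/(4J_E)$. There are $J\le CM^{D+1}$ such spots. Add a spot $0$ of sign $+$ and mass $\rho/J$, with origin $(0,x_0)$, where $\s(u_0(x_0))\ne0$.

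The spot of sign $\pm$ assigned to a cell receives the mass
\[
\rho/J+(\zeta^\pm+\mu^\pm)(\text{cell}),
\]
where $\zeta$ is the defect of the path $v$ of the plan. Its duration is given by $m_i\tau_i^{-\beta}=C_0U$. This defines the plan recursively in $j$, because $v$ on a cell depends only on spots assigned to earlier cells and on spot $0$.

Since $|\zeta|\le|g|$, the total mass is at most $2+\|g\|_{1,T}+|\mu|(S_T)$. The quantities $J$, $1/\vartheta$, $\|F\|_\infty$ and $1/m_i$ are bounded by fixed powers of $M$. So, if $A$ is large and $U\ge M^A$, the following hold: every $\tau_i\le\vartheta$; every spot has radius at most $\rho$; $\sum_i\tau_i\le\rho$; and \eqref{eq:plan} and (ii) are satisfied.

\emph{The error.} Let $\zeta_0$ be the part of the defect that no spot corrects. Thus $\zeta_0=\zeta^-$ in case (O), and $\zeta_0=0$ in case (T). On $S_T$,
\[
u-v=K\big(f(u)-f(v)-\zeta_0\big)+K\lambda,\qquad\lambda=\zeta+\zeta_0+\mu-\sum_i\eta_i\gamma_i .
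\]
Each spot $i\ge1$ lies within distance $C\rho$ of its cell and carries the mass to be corrected there, up to $\rho/J$. The H\"older continuity in Lemma \ref{l:ker} gives $\|K\lambda\|_{q,T}\le C\rho^a$ for some $a>0$. Hence
\begin{equation}\label{eq:gron}
\|u-v\|_{q,t}\le C\rho^a+C\int_{S_t}\big(|u-v|+\zeta_0\big)\,dz,\qquad t\le T .
\end{equation}
In case (T), Gronwall's inequality gives $\|u-v\|_{q,T}\le C\rho^a$.

In case (O), $\zeta_0$ vanishes where $h\ge0$. By Lemma \ref{l:psi}(iv), $h^-\in L^{p'}$ with $p'=p/(p-1)$. Since $q>p$, the function $g^-=\s(u)h^-$ lies in $L^{1+\e}(S_T)$ for some $\e>0$. Also $|S_T\setminus S^M|\le C/M$. Therefore \eqref{eq:defect} with $M'=M$ gives, for some $a'>0$,
\[
\int_{S_t}\zeta_0\,dz\le CM^{-a'}+L\int_{S_t}h^-|u-v|\,dz .
\]
Split $[0,T]$ into finitely many intervals, independent of $M$, on each of which the $L^{p'}$ norm of $1+h^-$ is small. Applying H\"older's inequality in \eqref{eq:gron}, one interval after another, again gives a polynomial bound.

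So in both cases $\|u-v\|_{q,T}\le CM^{-2c}$ for some $c\in(0,1/2]$, which proves (i). Now \eqref{eq:defect} with $M'=M^c$ gives $\|\zeta\|_{1,T}\le\mathcal R(M^c)+CM^{-c}$, which proves (iii).
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{th:main}
Assume Conditions \ref{c:ker}--\ref{c:grow}, and let $I$ be as in Section \ref{sec:rate}. Then $\{u_n\}$ satisfies the weak LDP in $\X$ with rate function $I$. Moreover:
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\kappa_+>0$, the full LDP holds and $I$ is good.
\item If $\kappa_+=\kappa_-=0$, the full LDP holds with $I\equiv0$. That is, $\frac1n\log\PP(u_n\in O)\to0$ for every nonempty open set $O\subset\X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(h,\mu)$ represent $u$ and have finite cost
\[
\mathcal C=\int_S\Psi^*(h)\,dz+\kappa_+\mu^+(S)+\kappa_-\mu^-(S).
\]
We first show that, for all $T\ge1$, $q\in(p,q_*)$ and $\e>0$,
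\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\frac1n\log\PP(\|u_n-u\|_{q,T}<\e)\ge-\mathcal C .
\end{equation}
Apply Theorem \ref{th:hot}, on $S_{T+1}$, to the plans of Lemma \ref{l:approx}. As $M\to\infty$, their paths converge to $u$ in $L^q(S_T)$, and $\int_{\mathcal A}(1+\Upsilon)\,dz\to0$. It remains to choose $M$ and $U$ so that the total price $\sum_im_i\mathcal P_{\eta_i}(U,V)$ of the spots is asymptotically at most $\kappa_+\mu^+(S)+\kappa_-\mu^-(S)$.

\medskip\noindent
\emph{Case 1: $\kappa_+<\infty$.} Then $\kappa_\pm<\infty$ for each allowed sign. Fix $M$ and let $U\to\infty$. Since $V\le U^{q_*}M^A$, Lemma \ref{l:psi}(ii) gives
\[
\omega_\pm(V)+C_1\le(1+o(1))\,\omega_\pm(U^{q_*}).
\]
By \eqref{eq:kappa} and \eqref{eq:price}, we can choose $U$ with $\mathcal P_\pm(U,V)\le\kappa_\pm+1/M$ for the allowed signs. Now let $M\to\infty$ and use Lemma \ref{l:approx}(iii).

\medskip\noindent
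\emph{Case 2: $\kappa_+=\infty$.} Then $\mu=0$. Take $U=M^A$, and put $\bar\s(x)=\sup_{|u|\le x}|\s(u)|$. By \eqref{eq:mono} and Lemma \ref{l:psi}(ii), for the allowed signs,
\begin{equation}\label{eq:price2}
\mathcal P_\pm(U,V)\le C\,\frac{\omega(M)}{\bar\s(M^A)}\le C\log M .
\end{equation}
Let $M'=M^c$, with $c$ as in Lemma \ref{l:approx}. It suffices to show that $\mathcal R(M')\,\omega(M)/\bar\s(M^A)\to0$ along some sequence.

The continuous positive function $\bar\s(x^2)/\omega(x)$ tends to $0$ at infinity. Hence there are arbitrarily large $M'$ at which it attains its maximum over $[M',\infty)$. We use these values.

Since $|\s(u)|\le C\log(2+|u|)$, for large $M'$ the set $S_T\setminus S^{M'}$ is covered by
\[
\{|u|>h^2\vee M'^2\}\qquad\text{and}\qquad\{|h|>M',\ |u|\le h^2\}.
\]
On the first set, $|g|\le C|u|^{1/2}\log|u|\le C|u|M'^{-1/2}$. On the second, Lemma \ref{l:psi}(v) gives
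\[
|g|\le|h|\,\bar\s(h^2)\le\frac{\bar\s(M'^2)}{\omega(M')}\,|h|\,\omega(|h|)\le C\,\frac{\bar\s(M'^2)}{\omega(M')}\,\Psi^*(h).
\]
We also have $\omega(M)\le C\omega(M')$ and $\bar\s(M'^2)\le\bar\s(M^A)$. Therefore
\[
\mathcal R(M')\,\frac{\omega(M)}{\bar\s(M^A)}\le CM'^{-1/2}\log M+C\int_{\{|h|>M'\}}\Psi^*(h)\,dz\longrightarrow0 .
\]
This proves \eqref{eq:lower}.

\medskip
Unless $\kappa_+=\kappa_-=0$, the bound \eqref{eq:lower} is the large deviation lower bound. Theorem \ref{th:upper} then gives the weak LDP. Assertion (i) follows from Theorem \ref{th:tight} and \cite[Lemma 1.2.18]{DZ}.

Suppose finally that $\kappa_+=\kappa_-=0$. Every function $u=\bar u+K\lambda$ is represented at zero cost by $(0,\lambda-f(u))$. These functions are dense in $\X$. Indeed, any $w\in C(S)$ is the limit, as $\e\to0$, of
\[
\frac1\e\int_{(t-\e)^+}^tP_{t-s}w(s)\,ds=K\lambda_\e(t),\qquad\lambda_\e(s)=\frac{w(s)-1_{\{s\ge\e\}}P_\e w(s-\e)}\e .
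\]
So \eqref{eq:lower} proves (ii).
\end{proof}

Let $I_0$ be the Freidlin--Wentzell action: $I_0(u)$ is the infimum of $\int\Psi^*(h)\,dz$ over all $h$ such that $(h,0)$ represents $u$. The following criterion does not require the limits \eqref{eq:kappa} to exist.

\begin{corollary}\label{cor:iff}
Assume Conditions \ref{c:ker}--\ref{c:coef} and \eqref{eq:mono}. Then $\{u_n\}$ satisfies the LDP in $\X$ with rate function $I_0$ if and only if
\[
\s(u)=o(\omega(|u|))\qquad\text{as }|u|\to\infty .
\]
For bounded jumps this condition reads $\s(u)=o(\log|u|)$.
\end{corollary}

\begin{proof}
If the condition holds, then $\kappa_\pm=\infty$ and $I=I_0$.

Suppose that it fails. Then $\omega(U)/\bar\s(U)$ is bounded along a sequence $U\to\infty$. Note that \eqref{eq:mono} implies \eqref{eq:nondeg}, so Theorem \ref{th:hot} and Lemma \ref{l:approx} apply. Let $u$ be the function represented by $(0,\delta_z)$, for some $z\in S$. For each $M$, choose $U\ge M^A$ from the sequence. Then $V\le U^{q_*+1}$, so $\mathcal P_\pm(U,V)\le C$ for the allowed signs, by \eqref{eq:mono} and Lemma \ref{l:psi}(ii). Hence there is a single constant $C$ such that every neighborhood of $u$ has probability at least $e^{-Cn}$ for large $n$.

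On the other hand, $K$ is injective on measures, because $K^*C_c(S)$ is dense as shown in Section \ref{sec:rate}. So $I_0(u)=\infty$. This is incompatible with an upper bound whose rate function $I_0$ is lower semicontinuous.
\end{proof}

\section{Examples}\label{sec:ex}

In the examples $E=\T^d$, the generator is $\Delta$, and $b=0$. Thus $q_*=1+2/d$.

\begin{example}[The threshold]
Let $\nu=\delta_1+\delta_{-1}$. Then $\omega_\pm(V)\sim\log V$. If $|\s(u)|/\log|u|\to c$, then $\kappa_\pm=(1+2/d)/c$, and Theorem \ref{th:main} gives Theorem \ref{th:intro}.

If $\nu$ is the standard normal law, then $\omega_\pm(V)\sim\sqrt{2\log V}$, and the threshold drops to $\sqrt{\log|u|}$. When $|\s(u)|\sim c\sqrt{\log|u|}$, a unit point mass costs $\sqrt{2+4/d}\,/c$.
\end{example}

\begin{example}[Violation of the maximum principle]\label{ex:max}
Let $\nu=\delta_1+\delta_{-1}$, $f=0$, $u_0\equiv1$ and $\s(u)=\tanh u$. The LDP holds with the good rate function $I_0$. For a bounded control $h$, the skeleton equation reads $u=1+K(\alpha u)$ with $\alpha$ bounded. By Lemma \ref{l:comp}, its solution is positive.

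Now let $\gamma$ be a hot spot with $t_0=0$, mass $2$ and small duration $\tau$, and put $u=1-K\gamma$. By \eqref{eq:core}, $u\le-1$ wherever $\gamma>0$. Define $h=\gamma/|\tanh u|$ there, and $h=0$ elsewhere. Then $(h,0)$ represents $u$. Since $\gamma\le C4^k$ on $A_k$, we have $\gamma\in L\log L$, and so $I_0(u)<\infty$. But $\int u(t,x)\,dx=-1$ for $t>\tau$. Therefore
\[
\PP\Big(\int_1^2\!\!\int_{\T^d}u_n(t,x)\,dx\,dt<-\frac12\Big)\ge e^{-Cn}\qquad\text{for large }n .
\]

The same control $h$ also represents a positive function, namely the increasing limit of the solutions for the controls $h\wedge M$, which are bounded by $1+Kh$. So the skeleton equation has no uniqueness, and $u$ is not a limit of solutions with bounded controls.

The criterion of \cite{BDM} requires a solution map that is continuous on sets of controls with bounded entropy. Such a map would produce only nonnegative paths, so the criterion fails here. Smoothing the noise in space also loses these paths: with a fixed bounded mollifier and large $n$, no jump can change the sign of the solution.
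\end{example}

\begin{example}[Parabolic Anderson model]
Let $\s(u)=u$, $f=0$ and $u_0\not\equiv0$. For any two-sided noise as in (T) we have $\kappa_\pm=0$. Thus $u_n\to\bar u$ in probability, but no nonempty open set has exponentially small probability. This holds even for jumps $\pm1/n$.

Now let $\nu=\delta_1$ and $u_0\ge0$, the polymer case. Between atoms the solution satisfies $\partial_tu=\Delta u-u$, and the atoms add nonnegative mass. So $u_n\ge0$, and we may take $\s(u)=|u|$. Then $\kappa_+=0$ and $\kappa_-=\infty$. The weak LDP holds, and for $u\ge0$,
\[
I(u)=\inf\Big\{\int_S(\varphi\log\varphi-\varphi+1)\,dz:\ \varphi\ge0,\ \ \partial_tu-\Delta u-u(\varphi-1)\ge0,\ \ u(0+)\ge u_0\Big\},
\]
where the inequalities are in the sense of measures. Every supersolution of the heat equation that starts above $u_0$ and has a Radon measure as source therefore has zero cost.

Here the upper bound extends to all closed sets that are bounded in $L^1_{\rm loc}$. Indeed, the total mass of the atoms in $S_T$ is at most $C(1+\|u_n\|_{1,T+1})$. So the possible values of $u_n$ in such a set lie in one compact set.
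\end{example}

\begin{remark}
Our hypotheses exclude coefficients that vanish on an interval or have arbitrarily large zeros. They also exclude one-sided noise with a coefficient that changes sign. When $\kappa_+=0$, we have not determined the slower speed at which point masses become unlikely.
\end{remark}

\appendix
\section{Appendix}

\subsection{The kernel}

\begin{lemma}\label{l:ker}
Let $1\le q<q_*$. Then $\int G_t(x,y)^q\,dx\le Ct^{-\beta(q-1)}$ for $t\le T$. The maps $z'\mapsto K(\cdot,z')$ and $z\mapsto K(z,\cdot)$ are bounded and H\"older continuous from $S_T$ to $L^q(S_T)$. Consequently:
\begin{itemize}
\item $\|K\mu\|_{q,t}\le C|\mu|(S_t)$ for $t\le T$;
\item $K$ maps bounded sets of measures on $S_T$ to relatively compact subsets of $L^q(S_T)$, and weakly convergent sequences to norm convergent ones;
\item $K$ and $K^*$ map bounded functions on $S_T$ to continuous ones.
\end{itemize}
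\end{lemma}

\begin{proof}
The first bound follows from $G_t\le Ct^{-\beta}$ and $\int G_t\,dx=1$. It is integrable in $t$ because $q<q_*$.

Let $z',z''$ be at distance $\rho\le\e$. The times up to $\e$ after the later of the two points contribute at most $C\e^{1-\beta(q-1)}$ to $\|K(\cdot,z')-K(\cdot,z'')\|_{q,T}^q$. By Condition \ref{c:ker}(iii), the remaining times contribute at most $C\e^{-C}\rho^c$. Take $\e$ to be a small power of $\rho$. The second map is handled by symmetry.

The consequences hold because $K\mu$ is the integral against $\mu$ of a continuous $L^q$-valued function on a compact space, and because $K(z,\cdot)$ and $K(\cdot,z')$ are continuous in $L^1$.
\end{proof}

\begin{lemma}\label{l:comp}
Let $\alpha$ be measurable on $S_T$, with $|\alpha|\le L'$. There is a kernel $K^\alpha$ with
\[
e^{-L'T}K\le K^\alpha\le e^{L'T}K
\]
such that, for each measure $\mu$, the unique integrable solution of $w=K(\alpha w+\mu)$ is $K^\alpha\mu$. Moreover $|K^\alpha\mu|\le|K\mu|+L'e^{L'T}K|K\mu|$.
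\end{lemma}

\begin{proof}
Let $K'=e^{-L'(t-s)}K$, and put $K^\alpha=\sum_{j\ge0}(K'(\alpha+L'))^jK'$. By the Chapman--Kolmogorov equation, the $j$th term lies between $0$ and $(2L'(t-s))^jK'/j!$. This gives the two bounds.

The function $w=K^\alpha\mu$ solves $w=K'((\alpha+L')w+\mu)$. Since $K'\lambda=K(\lambda-L'K'\lambda)$ for every measure $\lambda$, it also solves $w=K(\alpha w+\mu)$. Uniqueness follows from Gronwall's inequality in $L^1$. Applying this to $w-K\mu$ gives $K^\alpha\mu=K\mu+K^\alpha(\alpha K\mu)$, and hence the last claim.
\end{proof}

The initial condition is covered by this lemma, since $\bar u=K(\delta_0(dt)\,u_0(x)\,dx)$.

\subsection{The cumulant function}

\begin{lemma}\label{l:psi}
For each allowed sign $\pm$ the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item For $0<a<1$ and $\theta\ge0$, we have $\Psi(\pm a\theta)\le C_a(1+\Psi(\pm\theta))^a$.
\item $\omega_\pm(V)\to\infty$ and $\omega_\pm(V)=O(\log V)$ as $V\to\infty$. For $A\ge1$, $\limsup_{V\to\infty}\omega_\pm(V^A)/\omega_\pm(V)\le A$.
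\item There is $\delta>0$ such that $\int_{\pm\xi\ge\delta}e^{\omega_\pm(V)|\xi|}\nu(d\xi)\sim V$ as $V\to\infty$.
\end{enumerate}
In addition:
\begin{enumerate}[label={\rm(\roman*)},start=4]
\item In case (O), $\Psi(-\theta)\le\min\{\Psi(\theta),C\theta^p\}$ for $\theta\ge0$. Hence $\Psi^*(h)\ge c|h|^{p/(p-1)}$ for $h\le0$.
\item $|h|\,\omega(|h|)\le C\Psi^*(h)$ for large $|h|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the sign $+$. Choose $0<\delta<\xi_0$ with $\nu([\xi_0,\infty))>0$, and put $\Xi(\theta)=\int_{\xi\ge\delta}e^{\theta\xi}\nu(d\xi)$. As $\theta\to\infty$,
\[
\Xi(\theta)\ge ce^{\xi_0\theta},\qquad\Psi(\theta)-\Xi(\theta)=O(\theta^2e^{\delta\theta}).
\]
So $\Psi\sim\Xi$. This gives (iii) and $\omega(V)=O(\log V)$, while $\omega(V)\to\infty$ because $\Psi$ is finite.

H\"older's inequality gives $\Xi(a\theta)\le C\,\Xi(\theta)^a$, and hence (i). If $A'>A$, then (i) gives $\Psi(\omega(V^A)/A')\le CV^{A/A'}\le V$ for large $V$. This proves the rest of (ii).

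Assertion (iv) follows from $e^{-x}-1+x\le\min\{e^x-1-x,\,x^p\}$ for $x\ge0$. For (v), testing the Legendre transform at $\pm\omega_\pm(y)$ gives $\Psi^*(\pm y)\ge y\omega_\pm(y)-y$ for $y>0$. It remains to note that $\omega_-\ge c\,\omega$ at infinity in both cases (T) and (O).
\end{proof}

\end{document}
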